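\documentclass[11pt,oneside]{amsart}
\usepackage[body={6in,9in}]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{On $(n,n)$-decomposable Jacobians of genus $2g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

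\begin{document}
\begin{abstract}
We study curves of genus $2g$ whose Jacobian is isogenous to a product of two abelian varieties of dimension $g$. For a $(2,2)$-isogeny in characteristic other than $2$, Bruin and Kulkarni showed that the curve is a double cover of a genus $g$ curve, and they identified the factors.

We prove their theorem in all characteristics. In characteristic $0$ and for $g\geq 5$, we show that its conclusion holds for an arbitrary isogeny as soon as the curve has more than $(14g+2)/5$ moduli. For curves of gonality $\gamma$, more than $2g+2\gamma-4$ moduli suffice. We construct curves of gonality at most $6$ which show that the threshold cannot be lower than $2g$. For $g\geq 6$ we deduce that the $(2,2)$-decomposable locus, which has dimension $3g-1$, is strictly larger than the locus of any other type of decomposition.
\end{abstract}
\maketitle

\section{Introduction}

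We want to know when a splitting of a Jacobian into two halves is explained by a double cover. Let $X$ be a curve of genus $2g$ over a field $k$. By a \emph{decomposition} of $\Jac(X)$ we mean an abelian subvariety $J_1$ of dimension $g$ together with its complement $J_2$ for the canonical polarization. Any isogeny from a product of two $g$-dimensional abelian varieties to $\Jac(X)$ provides one. The decomposition is of \emph{type $(n,n)$} if the polarization restricts on each $J_i$ to $n$ times a principal polarization. Equivalently, $J_1\cap J_2=J_1[n]=J_2[n]$, so that $\Jac(X)$ is glued from $J_1$ and $J_2$ along their $n$-torsion.

For $g=1$ every decomposition comes from maps to genus $1$ curves; see for instance \cite{Kuhn}. For larger $g$, the case $n=2$ is accessible through the Torelli theorem, as in the work of Welters \cite{Wel}. In characteristic other than $2$, Bruin and Kulkarni \cite[Theorem~1.1]{BK} show that a decomposition of type $(2,2)$ comes from a double cover $X\to C_1$, and they determine the second factor when $C_1$ is hyperelliptic. Their description is closely related to Mumford's \cite{Mum} and to the bigonal construction \cite{Don}.

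For other types, the reflection in $J_1$ is not an automorphism of $\Jac(X)$, so the Torelli theorem does not apply. One can still ask how large a family of such curves can be. Ciliberto, van der Geer and Teixidor i Bigas \cite{CGT} show that complex curves of genus $2g$ with extra endomorphisms depend on at most $4g-2$ moduli, and the largest such families are studied there and in \cite{CG}. The double covers of genus $g$ curves depend on $3g-1$ moduli. We show that all other decompositions stay below this number by a margin that is linear in $g$.

In characteristic $0$, the \emph{number of moduli} of $X$ is the transcendence degree over $\QQ$ of its field of moduli. A very general point of an irreducible $d$-dimensional subvariety of $\sM_{2g,\CC}$ has at least $d$ moduli. Base fields of characteristic $2$ are assumed to be perfect.

\begin{theorem}\label{T:main}
Let $X$ be a curve of genus $2g$ over $k$ and let $J_1,J_2$ be a decomposition of $\Jac(X)$. Assume one of the following.
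\begin{enumerate}
\item[(a)] The decomposition is of type $(2,2)$, and the characteristic is arbitrary.
\item[(b)] The type is arbitrary, the characteristic is $0$, we have $g\geq 5$, and $X$ has more than $(14g+2)/5$ moduli.
\end{enumerate}
Then, for a suitable ordering of the factors, there is a separable double cover $X\to C_1$ of a genus $g$ curve with $J_1=\Jac(C_1)$ and $J_2=\Prym(X,C_1)$.

Suppose moreover that $C_1$ is hyperelliptic. Then it is a double cover of $\PP^1$ over $k$, and one of the following holds, with isomorphisms of principally polarized abelian varieties.
\begin{enumerate}
\item The quartic cover $X\to\PP^1$ is not geometrically Galois. Its Galois closure has a hyperelliptic quotient $C_2$ of genus $g$ with $J_2\simeq\Jac(C_2)$.
\item The curve $X$ is hyperelliptic and $X\to\PP^1$ is Galois. There is an intermediate hyperelliptic curve $C_2$ of genus $g$ with $J_2\simeq\Jac(C_2)$.
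\item The curve $X$ is not hyperelliptic and $X\to\PP^1$ is geometrically Galois. Over an extension of degree at most $2$ there are intermediate curves $C_2,C_3$ with $J_2\simeq\Jac(C_2)\times\Jac(C_3)$.
\end{enumerate}
\end{theorem}

Case (a) in characteristic other than $2$ is the theorem of \cite{BK}. In Section~\ref{S:galois} we give a proof that counts fixed points in place of branch points, and so allows wild ramification. That the Prym varieties in question are principally polarized in characteristic $2$ is due to Achter and Casalaina-Martin \cite{ACM}.

Case (b) is the main content of this paper. It follows from the bounds below, which we prove in Section~\ref{S:proof}. The first is strong for special curves and the third for general ones.

\begin{theorem}\label{T:bounds}
Let $X$ be a curve of genus $2g\geq 10$ in characteristic $0$, with $d$ moduli, geometric gonality $\gamma$ and Clifford index $c$. Suppose that $\Jac(X)$ has a decomposition that is not of type $(2,2)$. Then
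\begin{enumerate}
\item $d\leq 2g+2\gamma-4$;
\item $d\leq 2g-(m-3)(h-1)$ if $\gamma\geq 4$ and $X$ has a map of degree $m\geq 2$ to a curve of genus $h\geq 1$;
\item $d\leq 3g-c/2$;
\item $d\leq (14g+2)/5$.
\end{enumerate}
\end{theorem}

A decomposition imposes $g^2$ conditions on the $6g-3$ moduli of $X$. Hence $g\geq 6$ is the range where one would expect no decomposable Jacobians at all. Throughout that range we identify the largest family.

\begin{corollary}\label{C:largest}
Let $g\geq 6$. The curves with a decomposition of type $(2,2)$ form a locus of dimension $3g-1$ in $\sM_{2g,\CC}$. Every irreducible family of curves with a decomposition of another type, for instance $(n,n)$ with $n\geq 3$, has dimension at most $\min\{3g-2,\,(14g+2)/5\}$ in moduli.
\end{corollary}

Finally, in Section~\ref{S:examples} we show that a hypothesis on the number of moduli is needed. We construct decompositions of type $(10,10)$ for every $g$. We also construct decompositions not of type $(2,2)$ for curves with $2g$ moduli and gonality at most $6$. The latter attain the bound in Theorem~\ref{T:bounds}(2), and they show that Theorem~\ref{T:bounds}(1) is optimal up to an additive constant for curves of bounded gonality. We do not determine the optimal threshold in Theorem~\ref{T:main}(b). It lies between $2g$ and $(14g+2)/5$, and we expect it to be $2g+O(1)$.

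\section{Notation and preliminaries}\label{S:notation}

Curves are smooth, projective and geometrically integral. We write $K$ for the canonical class of $X$. For a space $V$ of sections and an effective divisor $D$, we write $V(-D)$ and $V|_D$ for the kernel and the image of restriction to $D$.

\subsection{Prym varieties}\label{S:prym}
For a separable double cover $\pi\colon X\to C$, we write $\Prym(X,C)$ for the complement of $\pi^*\Jac(C)$. If the genera are $2g$ and $g$, these two subvarieties form a decomposition of type $(2,2)$; see \cite{Mum,ACM}. We will use the following consequence of comparing degrees. A homomorphism of principally polarized abelian varieties of equal dimension that pulls twice the polarization back to twice the polarization is an isomorphism of polarized varieties.

\subsection{Special divisors}\label{S:special}
Let $X$ be a complex curve of genus $2g\geq 10$. For a line bundle $L$ put
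\[\Cliff(L)=\deg L-2h^0(L)+2=2g+1-h^0(L)-h^0(K-L).\]
The Clifford index $c$ is the minimum of $\Cliff(L)$ over all $L$ with $h^0(L),h^0(K-L)\geq 2$. We have $c\leq g-1$ and $\gamma\leq g+1$ by Brill--Noether theory, and
\[c+2\leq\gamma\leq c+3\]
by Coppens and Martens \cite{CM}. The only curves with $c\leq 2$ and $\gamma=c+3$ are smooth plane quintics and sextics \cite{ELMS}. Hence $c\leq 1$ implies $\gamma\leq 3$, and if $g\geq 6$ then $c\leq 2$ implies $\gamma\leq 4$. On a trigonal curve, Maroni's theorem shows that the Clifford index is computed only by the $g^1_3$ and by $K-g^1_3$.

\subsection{Products of subspaces}
We equip $\CC^N$ with coordinatewise multiplication and the standard bilinear form. For subspaces $U,U'$ we write $UU'$ for the span of the products. A subspace has \emph{full support} if no coordinate vanishes on it. Such a subspace is a direct sum of indecomposable ones, whose supports partition the coordinates. We call these supports its \emph{blocks}. We need the following form of Kneser's theorem, due to Mirandola and Z\'emor \cite[Theorem~3.3]{MZ}.

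\begin{lemma}\label{L:kneser}
If $UU'\subset\CC^N$ has full support and a single block, then $\dim UU'\geq\dim U+\dim U'-1$.
\end{lemma}

A subspace $U$ is \emph{MDS} if no nonzero element vanishes in $\dim U$ coordinates. The orthogonal complement of an MDS subspace is MDS, and an MDS subspace other than $0$ and $\CC^N$ has a single block; see \cite[Section~2]{MZ}.

\section{Galois-theoretic characterization in all characteristics}\label{S:galois}

\begin{lemma}\label{L:torelli}
Let $J_1,J_2$ be a decomposition of type $(2,2)$. For a suitable ordering, $X$ has an involution $\tau$ such that $C_1=X/\tau$ satisfies $J_1=\Jac(C_1)$ and $J_2=\Prym(X,C_1)$.
\end{lemma}

\begin{proof}
We argue as in \cite{Wel,BK}. The automorphism $(1,-1)$ of $J_1\times J_2$ is the identity on the $2$-torsion group scheme, so it descends to a polarized automorphism of $\Jac(X)$. By the Torelli theorem \cite[Theorem~12.1]{Mil}, this automorphism or its negative comes from an involution $\tau$ of $X$. We order the factors so that $\tau$ is trivial on $J_1$. For $\pi\colon X\to C_1$, the endomorphism $\pi^*\pi_*=1+\tau$ has image $J_1$. So $C_1$ has genus $g$, and $\pi^*\colon\Jac(C_1)\to J_1$ is an isomorphism by Section~\ref{S:prym}.
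\end{proof}

\subsection{Proof of Theorem~\ref{T:main}(a)}
For imperfect $k$ the statement is contained in \cite{BK}, so we take $k$ perfect. By Lemma~\ref{L:torelli} it remains to treat a hyperelliptic $C_1$, with genus $0$ quotient $L$. The line bundle $\det\pi_*\sO_X$ has degree $-1$, and so does its norm to $L$. Hence $L\simeq\PP^1$.

The geometric Galois group of $X\to L$ is cyclic of order $4$, a Klein four-group, or dihedral of order $8$. For an automorphism $r$ of order $4$ of a curve, the fixed scheme of $r$ lies in that of $r^2$. The Lefschetz formula therefore gives
\begin{equation}\label{E:trace}
\tr(r\mid H^1)\geq\tr(r^2\mid H^1)
\end{equation}
on $\ell$-adic cohomology, in every characteristic.

Suppose the group is cyclic with generator $r$, so that $r^2=\tau$. Then $r$ acts as $-1$ on $J_1$. On $J_2$ it has square $-1$ and rational trace, hence trace $0$. So $\tr(r)=-2g$ and $\tr(r^2)=0$, which contradicts \eqref{E:trace}.

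Suppose the group is $\{1,\tau,\sigma,\sigma\tau\}$. The involutions $\sigma,\sigma\tau$ are defined over an extension of degree at most $2$. Put $C_2=X/\sigma$ and $C_3=X/\sigma\tau$. Since $\sigma$ acts as $-1$ on $J_1$, the pull-backs of $\Jac(C_2)$ and $\Jac(C_3)$ are the two orthogonal parts of $J_2$ on which $\sigma$ acts as $1$ and $-1$. By Section~\ref{S:prym}, their sum gives $\Jac(C_2)\times\Jac(C_3)\simeq J_2$. This yields case (3). If $X$ is hyperelliptic, its hyperelliptic involution descends to that of $C_1$, so we may take it to be $\sigma\tau$. Then $\sigma$ is defined over $k$ and $C_3$ has genus $0$, which yields case (2).

In the remaining case the Galois closure $\widetilde X$ is geometrically integral. Its group is generated by reflections $t,s$ with $r=ts$ of order $4$, where $X=\widetilde X/t$. We put $C_2=\widetilde X/s$ and $Q=\widetilde X/\langle s,r^2\rangle$.
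\[
\begin{tikzcd}[row sep=small]
&\widetilde X\arrow[dl,"\phi"']\arrow[dr,"\psi"]\\
X\arrow[d]&&C_2\arrow[d]\\
C_1\arrow[dr]&&Q\arrow[dl]\\
&L
\end{tikzcd}
\]
Let $q$ and $y$ be the genera of $Q$ and $\widetilde X/r$. In $H^1(\widetilde X)$, the quadratic characters belonging to $C_1,Q,\widetilde X/r$ have multiplicities $2g,2q,2y$. The two-dimensional irreducible representation $\rho$ has multiplicity $2g$, because $X$ has genus $2g$. So \eqref{E:trace} reads
\[-2g-2q+2y\geq 2g+2q+2y-4g.\]
Thus $q=0$, and $C_2$ is hyperelliptic of genus $g$. Moreover $\psi^*\Jac(C_2)$ lies in the $\rho$-isotypic part, so $\mu=\phi_*\psi^*$ maps $\Jac(C_2)$ to $J_2$. Since $s$ and $t$ anticommute in $\rho$, we have $\psi_*t\psi^*=0$. The dual of $\mu$ therefore satisfies $\widehat\mu\mu=\psi_*(1+t)\psi^*=2$. By Section~\ref{S:prym}, $\mu$ is an isomorphism onto $J_2$. This yields case (1).\qed

\section{Deformations of a decomposition}\label{S:deform}

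In Sections~\ref{S:deform}--\ref{S:proof} we keep the hypotheses of Theorem~\ref{T:bounds}. The curve and its decomposition are defined over the algebraic closure of the field of moduli, which we embed in $\CC$. Spreading out, we obtain a family over a smooth $d$-dimensional base $S$, with injective Kodaira--Spencer map, in which the decomposition persists. The curve $X$ is a fibre of this family. We freely replace $S$ by \'etale covers of dense open subsets. In particular, if $X$ has a map of degree $m$ to a curve of genus $h$, we may assume that there is a family of such maps over $S$, with constant ramification indices.

Write $T\subset H^1(X,T_X)=H^0(2K)^\vee$ for the tangent space of $S$. Put $A_1=\Jac(X)/J_2$ and $A_2=\Jac(X)/J_1$, and let $V_i$ be the space of differentials pulled back from $A_i$. Then $H^0(K)=V_1\oplus V_2$ is an orthogonal sum for the Hodge metric, and $\dim V_i=g$. Let $B_i$ be the base divisor of $V_i$. The divisors $B_1,B_2$ are disjoint and have degree less than $4g-2$. We put
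\[W=V_1V_2\subset H^0(2K),\qquad \langle B_i\rangle=H^0(2K-B_i)^\perp\subset W^\perp.\]
Since $T_X(B_i)$ has negative degree, $\dim\langle B_i\rangle=\deg B_i$.

The first part of the next lemma is standard; compare \cite{CP}. The second adapts a lemma of Arbarello and Cornalba \cite{AC} on the torsion of normal sheaves.

\begin{lemma}\label{L:tangent}
After shrinking $S$, we have $T\subset W^\perp$ and $T\cap\langle B_i\rangle=0$ at every point.
\end{lemma}

\begin{proof}
The Gauss--Manin connection preserves the orthogonal summands $H^1(A_i)$ of $H^1(X)$. Hence $\int_X\nabla_\xi\omega_1\wedge\omega_2=0$ for $\xi\in T$ and $\omega_i\in V_i$. This says that $\xi(\omega_1\omega_2)=0$.

The map $f\colon X\to A_i$ is birational onto its image. Otherwise the normalization of the image, which has genus at least $g\geq 3$, would by Riemann--Hurwitz have genus $g$ and be doubly covered by $X$. The decomposition would then be of type $(2,2)$.

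We may assume that the spaces $T\cap\langle B_i\rangle$ form a vector bundle. Suppose its rank is positive, and let $X_t$ be the family over a small disc tangent to it, with Kodaira--Spencer classes $\xi_t\neq0$. Since $\xi_t$ annihilates $V_i\cdot H^0(K)$, the variety $A_i$ is constant over the disc. So we have a family of maps $f_t\colon X_t\to A_i$. Its derivative is a section $\nu_t$ of the normal sheaf $N_t=f_t^*T_{A_i}/T_{X_t}$, with coboundary $\xi_t$.

The torsion of $N_t$ is $T_{X_t}(B_i)/T_{X_t}$, and the coboundaries of its sections fill $\langle B_i\rangle$. Hence $\nu_t$ differs from a torsion section by the image of a vector $v_t\in\Lie A_i$. This vector is unique, because $f_t(X_t)$ generates $A_i$, and so it depends holomorphically on $t$. After translating $f_t$ by $-\int v_t\,dt$, the map $(t,x)\mapsto f_t(x)$ has rank at most $1$ everywhere. Then all $f_t$ have the same image. By birationality all $X_t$ are isomorphic, which contradicts $\xi_t\neq 0$.
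\end{proof}

\subsection{Curves that cover another curve}

\begin{proposition}\label{P:covers}
Parts \textup{(1)} and \textup{(2)} of Theorem~\ref{T:bounds} hold.
\end{proposition}

\begin{proof}
Let $\pi\colon X\to Y$ have degree $m$, with $Y$ of genus $h$. For (1) we take $h=0$ and $m=\gamma$. The ramification divisor $R$ has degree $4g-2-m(2h-2)$. Let $R_1$ be the set of simple ramification points and let $r'$ be the number of other ramification points, so that $|R_1|+2r'\leq\deg R$.

We first describe deformations of $\pi$ by their critical values. The stack of genus $h$ curves has dimension $3h-3$. Hence the points of $S$, together with an identification of the target curve with $Y$, give a family of covers of $Y$ of dimension at least $d-3h+3$. We replace $\pi$ by a general member of a component of this dimension or more. Near a ramification point $p$ of index $e$, nearby members have the form $z\mapsto z^e+t_p$. By the Riemann existence theorem, the $t_p$ determine the cover locally. For $p\in R_1$, the Kodaira--Spencer class of $\partial/\partial t_p$ is evaluation of quadratic differentials at $p$, in a suitable trivialization.

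The tangent vectors with $dt_p=0$ for all $p\notin R_1$ thus form a subspace $T'\subset\CC^{R_1}$ that maps to $T$, and
\[\dim T'\geq d-3h+3-r'.\]
Put $P_i=R_1\cap B_i$ and $R_0=R_1\setminus(P_1\cup P_2)$. By Lemma~\ref{L:tangent}, $T'$ meets each $\CC^{P_i}$ trivially. So the kernel of the projection $T'\to\CC^{R_0}$ has dimension at most $(|P_1|+|P_2|)/2$. Since $W$ vanishes on $P_1\cup P_2$, the image is orthogonal to $W|_{R_0}$.

The space $W|_{R_0}$ has full support. For each of its blocks $\Gamma$, Lemma~\ref{L:kneser} and Riemann--Roch give
\[\dim W|_\Gamma\geq\dim V_1|_\Gamma+\dim V_2|_\Gamma-1\geq\dim H^0(K)|_\Gamma-1=|\Gamma|-h^0(\Gamma).\]
So $\Gamma$ contributes at most $h^0(\Gamma)$ to the dimension of $(W|_{R_0})^\perp$. A block of one point contributes nothing. With $e(\Gamma)=h^0(\Gamma)-|\Gamma|/2$ we obtain
\begin{equation}\label{E:blocks}
d\leq 3h-3+\tfrac12\deg R+\sum_{|\Gamma|\geq 2}e(\Gamma).
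\end{equation}

We claim that at most one term of the sum is positive. Suppose $|\Gamma|\geq2$ and $e(\Gamma)>0$, so that $h^0(\Gamma)\geq 2$. If $h^1(\Gamma)\leq 1$, then Riemann--Roch gives $|\Gamma|\geq 4g-3$. If $h^1(\Gamma)\geq 2$, then $\Cliff(\Gamma)\leq 1$. In that case $\gamma\leq 3$ and we are proving (1). The reduced divisor $\Gamma$ consists of ramification points, so it contains no fibre of $\pi$. This excludes $\gamma=2$, and for $\gamma=3$ it leaves only $\Gamma\sim K-g^1_3$, of degree $4g-5$. We always have $\deg R\leq 6g$, and $\deg R=4g+4$ if $\gamma=3$. So there is no room for two such blocks.

For the remaining block, Clifford's theorem and Riemann--Roch give
\[e(\Gamma)\leq\max\{1,\ \tfrac12\deg R-2g+1\}.\]
The right-hand side is $\gamma$ in case (1) and $1$ in case (2). Substituting in \eqref{E:blocks} gives both bounds.
\end{proof}

\begin{lemma}\label{L:gauss}
If $\gamma\geq 5$ and $d>2g$, then at least one of $V_1,V_2$ defines a map $X\to\PP^{g-1}$ that is birational onto its image.
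\end{lemma}

\begin{proof}
Suppose not. Each image has degree at least $g-1$, so each map has degree at most $(4g-2)/(g-1)<5$. Hence the images are not rational, and by Theorem~\ref{T:bounds}(2) both maps have degree $2$. Let $\sigma_1,\sigma_2$ be the corresponding involutions.

If they are distinct, they generate a group of order $N\geq 4$. The quotient is rational, again by Theorem~\ref{T:bounds}(2). By Riemann--Hurwitz it has at most $(8g-4)/N+4\leq 2g+3$ branch points, so $d\leq 2g$. Therefore $\sigma_1=\sigma_2=\sigma$.

Each $V_i$ now spans a line over the fixed field $F$ of $\sigma$, inside the two-dimensional $F$-space of rational differentials. The two lines are distinct, because $X$ is not hyperelliptic. So the orthogonal projection of $H^0(K)$ onto $V_1$ is the restriction of an $F$-linear map. Let $H^\pm\subset H^0(K)$ be the eigenspaces of $\sigma$. The components $H^+\to H^-$ and $H^-\to H^+$ of the projection are adjoint to each other, and each is multiplication by an anti-invariant function.

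Suppose these components are nonzero. Then both are injective, so $\dim H^\pm=g$ and $wH^+=H^-$ for a nonconstant function $w$. The poles of $w$ lie in the base divisor of $H^+$, which consists of the two fixed points of $\sigma$. This contradicts $\gamma\geq5$.

Hence the $V_i$ are $\sigma$-stable. Each lies in an $F$-line, and therefore in one eigenspace. So $\{V_1,V_2\}=\{H^+,H^-\}$, and the decomposition is of type $(2,2)$, contrary to our hypothesis.
\end{proof}

\section{Hyperplane sections and the Clifford index}\label{S:clifford}

A large tangent space forces $V_1V_2$ to be small on a hyperplane section. We convert this into a rank $2$ bundle with many sections. The construction of the lines $\ell_x$ below is a two-space version of the classical construction, going back to Castelnuovo and Fano, of scrolls through points that impose few conditions on quadrics; see \cite[Chapter~3]{Har}. The passage from the bundle to a special line bundle is an argument of Paranjape and Ramanan \cite{PR}.

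\begin{proposition}\label{P:clifford}
If the map defined by $V_1$ is birational onto its image, then $c\leq 6g-2d$.
\end{proposition}

\begin{proof}
Put $\varepsilon=3g-1-d$. We must show that $c\leq 2\varepsilon+2$. Since $c\leq g-1$, we may assume that
\begin{equation}\label{E:range}
2\varepsilon\leq g-4.
\end{equation}

\smallskip\noindent\emph{Step 1: three MDS spaces.}
Let $\omega\in V_1$ be general, with divisor $B_1+D$, and put $b=\deg B_1$. Then $D$ consists of $4g-2-b$ distinct points. By the uniform position theorem \cite[III.1]{ACGH}, varying $\omega$ permutes them through the full symmetric group. We trivialize $K$ on $D$ and consider the subspaces
\[U_1=V_1|_D,\qquad U_2=V_2|_D,\qquad U_3=(U_1U_2)^\perp\]
of $\CC^D$, of dimensions $u_1,u_2,u_3$. By monodromy $U_1$, $U_2$ and $U_1U_2$ are MDS, and hence so is $U_3$.

We have $u_1=g-1$ and $u_2=g-\nu$, where $\nu=\dim V_2(-D)$. The space $\CC\omega\oplus V_2(-D)$ lies in $H^0(K-D)\simeq H^0(B_1)$, so Clifford's theorem gives $\nu\leq b/2$.

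Lemma~\ref{L:tangent} gives $d+b\leq 6g-3-\dim W$. The kernel of $W\to U_1U_2$ contains $\omega V_2$. Therefore
\begin{equation}\label{E:count}
d\leq 5g-3-b-\dim U_1U_2=g-1+u_3.
\end{equation}
Together with \eqref{E:range}, this shows that $u_3\geq g+2$. In particular $U_1U_2\neq\CC^D$, so by Lemma~\ref{L:kneser} we can write
\[\dim U_1U_2=u_1+u_2-1+\delta\quad\text{with }\delta\geq 0.\]
Substituting in \eqref{E:count}, we get
\begin{equation}\label{E:defect}
\varepsilon\geq\delta+b-\nu\geq\delta+\nu.
\end{equation}

\smallskip\noindent\emph{Step 2: a line at each point of $D$.}
Write $D=Z\sqcup E$ with $|Z|=u_3-2\geq g$. Then $|E|=u_1+u_2+\delta+1$. Let $s,s'$ be a basis of the elements of $U_3$ that vanish on $Z$. For $x\in E$ put
\[\ell_x=\{(a,a')\in\CC^2: s(x)a+s'(x)a'=0\}.\]
Since $U_3$ is MDS, these are pairwise distinct lines. For $i=1,2$ define
\[M_i=\{(a,a')\in U_i\oplus U_i: sa+s'a'=0\}.\]
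The space $sU_1+s'U_1$ is supported on $E$ and is orthogonal to $U_2|_E$, which has dimension $u_2$. So it has dimension at most $u_1+\delta+1$. The same argument applies with the indices exchanged. Using \eqref{E:range} and \eqref{E:defect} we find
\begin{equation}\label{E:M}
\dim M_i\geq u_i-\delta-1>0\qquad(i=1,2).
\end{equation}

At $x\in E$, the values of $M_1$ and $M_2$ lie in $\ell_x$. We claim that at each $z\in Z$ they also lie in a common line $\ell_z$. Let $(a_i,a_i')\in M_i$. The determinant $a_1a_2'-a_1'a_2$ belongs to the MDS space $U_1U_2$ and vanishes on $E$. Since $|E|>\dim U_1U_2$, it vanishes on all of $D$. It remains to see that neither $M_i$ vanishes identically at $z$. If it did, then by monodromy it would vanish on all of $Z$. As $|Z|\geq u_i$, this would force $M_i=0$. The claim follows.

We also need that for every line $\ell\subset\CC^2$,
\begin{equation}\label{E:fibre}
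\#\{x\in D:\ell_x=\ell\}\leq g-2.
\end{equation}
Otherwise, an equation of $\ell$ sends $M_1$ to elements of $U_1$ with $u_1$ zeros, and hence to $0$. Then $M_1$ takes values in $\ell$ everywhere, so it vanishes at all points of $E$ but at most one. This again forces $M_1=0$.

\smallskip\noindent\emph{Step 3: a special line bundle.}
Let $\sE\subset K\oplus K$ be the subsheaf of sections whose value at each $x\in D$ lies in $\ell_x$. It is a rank $2$ bundle with determinant $2K-D\sim K+B_1$. Its sections include the inverse images of the $M_i$ in $V_i\oplus V_i$. These are independent, since $V_1\cap V_2=0$. So \eqref{E:M} gives
\[h^0(\sE)\geq(\dim M_1+2)+(\dim M_2+2\nu)\geq 2g-1+\nu-2\delta.\]
The cone of decomposable elements in $\bigwedge^2H^0(\sE)$ has dimension $2h^0(\sE)-3$. By \eqref{E:range} and \eqref{E:defect} we have $4\delta+b-2\nu\leq 4\varepsilon\leq 2g-8$, and therefore
\[2h^0(\sE)-3>2g+b\geq h^0(K+B_1).\]
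Hence two independent sections of $\sE$ have wedge product zero. They lie in a line subbundle $L\subset\sE$, so $h^0(L)\geq 2$. The quotient is $K+B_1-L$, which gives
\begin{equation}\label{E:sum}
h^0(L)+h^0(K-L)\geq h^0(\sE)-b.
\end{equation}

We check that $h^0(K-L)\geq 2$. The inclusion $L\to K\oplus K$ is given by two sections of $K-L$, and we are done if they are independent. Otherwise $L=\sE\cap(K\otimes\ell)$ for a constant line $\ell$. Put $D_\ell=\{x\in D:\ell_x=\ell\}$. Then $L\sim K-(D-D_\ell)$, so $K-L\sim K-B_1-D_\ell$. By \eqref{E:fibre} we get $h^0(K-L)\geq\dim V_1(-D_\ell)\geq 2$.

Thus $L$ contributes to the Clifford index. From \eqref{E:sum} and \eqref{E:defect} we conclude that
\[c\leq\Cliff(L)\leq 2+2\delta+b-\nu\leq 2\varepsilon+2.\qedhere\]
\end{proof}

\section{Decompositions with many moduli}\label{S:proof}

\subsection{Proof of Theorem~\ref{T:bounds}}
Parts (1) and (2) are Proposition~\ref{P:covers}. For (3), suppose first that $\gamma\leq 4$. Then $c\leq 2$, and (1) gives $d\leq 2g+4\leq 3g-1\leq 3g-c/2$. If $d\leq 2g$, then (3) follows from $c\leq g-1$. In the remaining case we apply Lemma~\ref{L:gauss} and then Proposition~\ref{P:clifford}, exchanging the factors if necessary.

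For (4) we combine (1) and (3) with $\gamma\leq c+3$:
\[d\leq 2g+2c+2\leq 2g+2(6g-2d)+2.\]
Hence $5d\leq 14g+2$.\qed

\subsection{Proof of Theorem~\ref{T:main}(b) and Corollary~\ref{C:largest}}
Under hypothesis (b), Theorem~\ref{T:bounds}(4) shows that the decomposition is of type $(2,2)$. So case (a) applies.

By Lemma~\ref{L:torelli} and Section~\ref{S:prym}, the $(2,2)$-decomposable locus consists of the double covers of genus $g$ curves with two branch points. It has dimension $3g-1$. Suppose a decomposition of another type has $d\geq 3g-1$, with $g\geq 6$. Theorem~\ref{T:bounds}(3) gives $c\leq 2$, so $\gamma\leq 4$ by Section~\ref{S:special}. Then Theorem~\ref{T:bounds}(1) gives $d\leq 2g+4<3g-1$, a contradiction. The other bound is Theorem~\ref{T:bounds}(4).\qed

\section{Constructing decompositions of other types}\label{S:examples}

We work over $\CC$.

\begin{example}
Let $g\geq 5$ and let $Y\to\PP^1$ be a general triple cover of genus $g-1$. It has $2g+2$ simple branch points. Let $E\to\PP^1$ be the double cover branched at three of them and at one further general point. Let $X$ be the normalization of $Y\times_{\PP^1}E$. The double cover $X\to Y$ has six branch points, so $X$ has genus $2g$. The construction depends on $2g+3$ points of $\PP^1$, which $X$ determines up to automorphisms of $\PP^1$ and finitely many choices. Hence a very general such $X$ has $2g$ moduli.

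The pull-backs of $\Jac(Y)$ and $\Jac(E)$ generate an abelian subvariety $J_1$ of dimension $g$. Suppose the resulting decomposition were of type $(2,2)$. Then some involution of $X$ would act as a scalar on $H^0(K_Y)\oplus H^0(K_E)$. Since $Y$ is not hyperelliptic, it would fix the function field of $Y$, and so it would be the involution of $X$ over $Y$. But that involution acts with opposite signs on the two summands.

The curve $X$ is a triple cover of $E$. Its gonality is at most $6$, and it is at least $4$ by the Castelnuovo--Severi inequality. So equality holds in Theorem~\ref{T:bounds}(2).
\end{example}

\begin{example}
For general $a_1,\ldots,a_g$, consider the genus $2g$ curve
\[X\colon y^2=(x^2+1)\prod_{i=1}^g(x^4-a_ix^2+1).\]
It has the involutions $\sigma(x,y)=(-x,y)$ and $\tau(x,y)=(1/x,y/x^{2g+1})$. Their commutator is the hyperelliptic involution, so they anticommute on $J=\Jac(X)$ and have trace $0$. The symmetric endomorphism $\alpha=5+3\sigma+4\tau$ satisfies $\alpha^2=10\alpha$. Hence $J_1=\alpha J$ and $J_2=(10-\alpha)J$ form a decomposition, and
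\[\alpha J[10]\subset J_1\cap J_2\subset J_i[10].\]
On $J[2]$ we have $\alpha=1+\sigma$, which has rank $2g$ by Section~\ref{S:prym}. On $J[5]$ the involutions generate $M_2(\FF_5)$, in which $\alpha$ is a nonzero nilpotent, so the rank is again $2g$. Both inclusions are therefore equalities. We obtain a $g$-dimensional family of decompositions of type $(10,10)$.
\end{example}

\begin{thebibliography}{ACGH85}

\bibitem[ACM23]{ACM} J.~D. Achter and S.~Casalaina-Martin, \emph{Putting the $p$ back in Prym}, arXiv:2312.13263.

\bibitem[AC81]{AC} E.~Arbarello and M.~Cornalba, \emph{Su una congettura di Petri}, Comment. Math. Helv. \textbf{56} (1981), 1--38.

\bibitem[ACGH85]{ACGH} E.~Arbarello, M.~Cornalba, P.~A. Griffiths, and J.~Harris, \emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

\bibitem[BK23]{BK} N.~Bruin and A.~Kulkarni, \emph{On $(2,2)$-decomposable genus $4$ Jacobians}, arXiv:2309.01959.

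\bibitem[CG92]{CG} C.~Ciliberto and G.~van der Geer, \emph{Subvarieties of the moduli space of curves parametrizing Jacobians with non-trivial endomorphisms}, Amer. J. Math. \textbf{114} (1992), 551--570.

\bibitem[CGT92]{CGT} C.~Ciliberto, G.~van der Geer, and M.~Teixidor i Bigas, \emph{On the number of parameters of curves whose Jacobians possess nontrivial endomorphisms}, J. Algebraic Geom. \textbf{1} (1992), 215--229.

\bibitem[CP90]{CP} E.~Colombo and G.~P. Pirola, \emph{Some density results for curves with non-simple Jacobians}, Math. Ann. \textbf{288} (1990), 161--178.

\bibitem[CM91]{CM} M.~Coppens and G.~Martens, \emph{Secant spaces and Clifford's theorem}, Compositio Math. \textbf{78} (1991), 193--212.

\bibitem[Don92]{Don} R.~Donagi, \emph{The fibers of the Prym map}, Contemp. Math. \textbf{136} (1992), 55--125.

\bibitem[ELMS89]{ELMS} D.~Eisenbud, H.~Lange, G.~Martens, and F.-O. Schreyer, \emph{The Clifford dimension of a projective curve}, Compositio Math. \textbf{72} (1989), 173--204.

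\bibitem[Har82]{Har} J.~Harris, with the collaboration of D.~Eisenbud, \emph{Curves in projective space}, Presses de l'Universit\'e de Montr\'eal, 1982.

\bibitem[Kuh88]{Kuhn} R.~M. Kuhn, \emph{Curves of genus $2$ with split Jacobian}, Trans. Amer. Math. Soc. \textbf{307} (1988), 41--49.

\bibitem[Mil86]{Mil} J.~S. Milne, \emph{Jacobian varieties}, Arithmetic geometry (Storrs, 1984), Springer, 1986, 167--212.

\bibitem[MZ15]{MZ} D.~Mirandola and G.~Z\'emor, \emph{Critical pairs for the product Singleton bound}, IEEE Trans. Inform. Theory \textbf{61} (2015); arXiv:1501.06419.

\bibitem[Mum74]{Mum} D.~Mumford, \emph{Prym varieties I}, Contributions to analysis, Academic Press, 1974, 325--350.

\bibitem[PR88]{PR} K.~Paranjape and S.~Ramanan, \emph{On the canonical ring of a curve}, Algebraic geometry and commutative algebra, Vol.~II, Kinokuniya, 1988, 503--516.

\bibitem[Wel87]{Wel} G.~E. Welters, \emph{Curves of twice the minimal class on principally polarized abelian varieties}, Indag. Math. \textbf{49} (1987), 87--109.

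\end{thebibliography}
\end{document}
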